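\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Claim}{Claim}

\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{A short construction of super-expanding measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pedreira and Pinheiro on ergodic
probabilities with infinite Lyapunov exponent, full support and large entropy
for expanding Lorenz maps whose singularity is periodic from one side. The
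proof needs neither non-flatness nor any hypothesis on the other singular
orbit, and it realizes every intermediate value of the entropy. We also show
that transitivity, which the original statement takes for granted, cannot be
omitted from it.
\end{abstract}

\tableofcontents

\section{Introduction}

The convection equations introduced by Lorenz \cite{Lo} in 1963 are usually
studied through the geometric models of Afraimovich, Bykov and Shil'nikov
\cite{ABS} and of Guckenheimer and Williams \cite{GW}. In these models one
takes the return map to a cross-section and collapses its stable leaves. The
result is an {\bf\em expanding Lorenz map}: an interval map $f$ with one
discontinuity $c$, at which the derivative blows up.

Since $f'$ is unbounded, the {\bf\em Lyapunov exponent} $\int\log f'\,d\mu$ of
an ergodic invariant probability $\mu$ may be $+\infty$. In that case $\mu$ is
called {\bf\em super-expanding} \cite{PP}. A periodic orbit through $c$ carries
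a trivial example. For smooth interval maps, Przytycki \cite{Pr} showed that the
opposite value $-\infty$ occurs only on periodic orbits. Non-periodic measures
with non-integrable $\log|f'|$ were obtained by Dobbs \cite{Do} and
Olivares-Vinales \cite{OV}, for suitable conjugates of tent maps.

In \cite{PP}, Pedreira and Pinheiro considered Lorenz maps for which $c$ is
periodic from the right and the orbit of $c_-$ avoids a right neighborhood of
$c$. They found uncountably many fully supported super-expanding measures, with
entropies approaching the topological entropy. Their proof builds a Markov first
return map, induces a second time, and lifts a fully supported measure by the
theory of \cite{Pi20}. The weights of the lift are then given a polynomial tail.
The infinite exponent comes from a second moment inequality for the inducing
time, and the entropy from two limit computations together with the assertion
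that fully supported measures approach the topological entropy.

Measures for which $\log|x-c|$ is not integrable are also called
{\bf\em nonadapted}. Climenhaga, Demers, Lima and Zhang \cite{CDLZ} constructed
nonadapted measures of positive entropy for dispersing billiards with a grazing
periodic orbit. For Markov interval maps, Krzywo\'n gave criteria for the measure
of maximal entropy to be nonadapted \cite{Kr25} and studied the entropy density
of ergodic nonadapted measures \cite{Kr26}. The maps considered here need not
be Markov.

In the present paper the measures are written down directly, from one family of
disjoint intervals, each mapped onto $J=[c,c+r]$ by an iterate of $f$. Finitely
many of them form a horseshoe and supply the entropy. The others,
$P_1,P_2,\dots$, accumulate at $c$. The orbit of $P_k$ visits the $k$-th rational
subinterval of $J$, and expands at exponential rate at least $2^k$ during its
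return time $R_k$. Giving $P_k$ a weight proportional to $2^{-k}/R_k$ yields at
once a finite mean return time, full support and an infinite exponent. No first
return map, second inducing or lifting theorem is needed.

The idea of a Bernoulli measure that overweights the orbits shadowing $c$ is
taken from \cite{PP}. The horseshoe comes from a lap count in the manner of
Misiurewicz and Szlenk \cite{MS}, which we carry out in full. We quote only
general ergodic theory: the Birkhoff and Shannon--McMillan--Breiman theorems,
the ergodic decomposition of entropy, and Abramov's formula.

\section{Statement of the main results}

An {\bf\em expanding Lorenz map} with {\bf\em singularity} $c\in(0,1)$ is a $C^1$
map $f:[0,1]\setminus\{c\}\to[0,1]$ with $f(0)=0$, $f(1)=1$, $f'\ge\lambda>1$ and
$f'(c_\pm)=+\infty$. Here $c_\pm$ indicates one-sided limits. We set
$f(c)=f(c_+)$ and $f'(c)=+\infty$. This choice does not affect measures without
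atoms, nor the supremum of the entropy over the set $\cm^1(f)$ of invariant
probabilities.

We have $f(x)>x$ on $(0,c)$ and $f(x)<x$ on $[c,1)$. Hence the {\bf\em core}
$I=[f(c_+),f(c_-)]$ has $c$ in its interior, is forward invariant, and is entered
by every orbit in $(0,1)$. We say that $f$ is {\bf\em transitive} if every open
subinterval of $I$ has a forward orbit dense in $I$.

\begin{maintheorem}\label{ThmA}
Let $f$ be an expanding Lorenz map with $f^t(c_+)=c$ for some $t\ge1$. For small
$r>0$, let $\Lambda$ be the closure of $\bigcup_{k\ge0}f^k([c,c+r])$, and put
$$h_\Lambda=\sup\{h_\mu(f)\,;\,\mu\in\cm^1(f),\ \mu(\Lambda)=1\}.$$
Then $\Lambda$ is a finite union of intervals, $h_\Lambda>0$, and for every
$h\in(0,h_\Lambda)$ there is $\mu\in\cm^1(f)$ such that
\begin{enumerate}[$($i$)$]
\item $\mu$ is ergodic;
\item $\supp\mu=\Lambda$;
\item $h_\mu(f)=h$;
\item $\int|\log|x-c||\,d\mu=+\infty$;
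\item $\lim_n\frac1n\log(f^n)'(x)=+\infty$ for $\mu$ almost every $x$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{CorB}
If moreover $f$ is transitive, there is an uncountable set $\cm_{+\infty}$ of
ergodic invariant probabilities with support $[f(c_+),f(c_-)]$ and positive
entropy, all satisfying $(iv)$ and $(v)$, such that
$$\sup\{h_\mu(f)\,;\,\mu\in\cm_{+\infty}\}=\sup\{h_\mu(f)\,;\,\mu\in\cm^1(f)\}.$$
\end{maincorollary}

Corollary~\ref{CorB} is the main theorem of \cite{PP} without two of its
hypotheses: that $f$ is non-flat and $C^{1+}$, and that $f^n(c_-)\notin(c,c+r)$
for all $n$.

\begin{Remark}\label{RemTrans}
In \cite{PP}, transitivity is not listed as a hypothesis. It is stated as a
property of all expanding Lorenz maps and used in the proof. However, it can fail
for renormalizable maps $($see \cite{GS,CO}$)$. The Appendix gives a map which
satisfies all the listed hypotheses of \cite{PP} and for which the conclusions on
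the support and on the supremum of the entropy are both false. An ergodic
probability with support $I$ forces transitivity, so Corollary~\ref{CorB} covers
every map for which the statement of \cite{PP} holds. Theorem~\ref{ThmA} applies
to the other maps as well.
\end{Remark}

For completeness we also give a short proof of the converse result of \cite{PP}.
It is independent of Theorem~\ref{ThmA}. From non-flatness it needs only that, for
some $a\ge1$ and $0<\gamma<1$,
\begin{equation}\label{nonflat}
f'(x)\le a|x-c|^{-\gamma}\quad\text{for all }x\ne c.
\end{equation}
Write $u(x)=|\log|x-c||$. An ergodic $\mu$ has {\bf\em slow recurrence} if for every
$\varepsilon>0$ there is $\delta>0$ such that the Birkhoff averages of
$u\,1_{[c-\delta,c+\delta]}$ have upper limit at most $\varepsilon$ almost everywhere.

\begin{maintheorem}\label{ThmC}
Let $f$ be an expanding Lorenz map satisfying \eqref{nonflat}, and suppose that
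$\limsup_n\frac1n\sum_{j=1}^nu(f^j(c_\pm))<+\infty$ for both signs. Then
$\int u\,d\mu$ and $\int\log f'\,d\mu$ are bounded uniformly in $\mu\in\cm^1(f)$,
and every ergodic $\mu$ has slow recurrence.
\end{maintheorem}

\section{Slow recurrence and bounded exponents}

The argument is the bound period argument of \cite{PP}, which goes back to
Benedicks and Carleson \cite{BC}, with the distortion estimates removed.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Take $M$ with $\sum_{j=1}^nu(f^j(c_\pm))\le Mn$ for all $n$. Given $x\ne c$, let
$c_j=f^j(c_\pm)$, with the sign of $x-c$, and let $d_j=|f^j(x)-c_j|$. By
\eqref{nonflat}, $0<d_1\le\frac a{1-\gamma}e^{-(1-\gamma)u(x)}$. If
$d_j\le\frac12|c_j-c|$, the segment from $f^j(x)$ to $c_j$ stays at distance at least
$\frac12|c_j-c|$ from $c$, and so
$$u(f^j(x))\le u(c_j)+\log2,\qquad \lambda d_j\le d_{j+1}\le2a\,e^{u(c_j)}d_j.$$
As $\lambda>1$, there is a first $n\ge1$ with $d_n>\frac12|c_n-c|$, and
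$$\tfrac12e^{-u(c_n)}<d_n\le\frac a{1-\gamma}\,e^{-(1-\gamma)u(x)}
\prod_{j=1}^{n-1}2a\,e^{u(c_j)}.$$
Thus $u(x)\le Cn$, where $C=\frac1{1-\gamma}\big(M+\log\frac{2a}{1-\gamma}\big)$.
Therefore $\sum_{j=0}^{n-1}u(f^j(x))\le\Upsilon n$, where $\Upsilon=C+M+\log2$.

Repeating this from $f^n(x)$, and so on, we see that the Birkhoff averages of $u$
have lower limit at most $\Upsilon$ along every orbit that avoids $c$. Since $c$
is not periodic, these orbits have full measure for every $\mu\in\cm^1(f)$. As
$u\ge0$, Birkhoff's theorem gives $\int u\,d\mu\le\Upsilon$, and then
$\int\log f'\,d\mu\le\log a+\Upsilon$. Finally,
$\int_{[c-\delta,c+\delta]}u\,d\mu\to0$ as $\delta\to0$, which for ergodic $\mu$ is
slow recurrence.
\end{proof}

\section{Super-expanding measures with prescribed entropy}

In this section $f^t(c_+)=c$, which with our convention means $f^t(c)=c$. Let
$\cz=\{[0,c),[c,1]\}$. A {\bf\em lap} of $f^n$ is an element of the partition
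$\bigvee_{j=0}^{n-1}f^{-j}\cz$; the only lap of $f^0$ is $[0,1]$. There are at most
$2^n$ laps of $f^n$. Each is a nondegenerate interval, open on the right unless it
contains $1$, on which $f^n$ is continuous, increasing, and expands distances by at
least $\lambda^n$. So laps have length at most $\lambda^{-n}$, and $\cz$ is a
generating partition.

Fix $r>0$ so that $J=[c,c+r]$ lies in $I$ and in a lap of $f^t$. Then
$f^t(J)\supset J$, and inverting $f^t|_J$ gives a contraction $g:J\to J$ with
$g(c)=c$. Since $(f^t)'\ge f'$,
\begin{equation}\label{flat}
g'(y)\to0\quad\text{as }y\downarrow c.
\end{equation}
Put $U=\bigcup_{k\ge0}f^k(J)$, so that $\Lambda=\overline U$.

A {\bf\em branch} with {\bf\em time} $R\ge1$ is a compact interval $P$, contained
in a lap of $f^R$, such that $f^R(P)=J$. For instance, $g^m(J)$ is a branch with
time $mt$. Branches can be {\bf\em pulled back}: if an interval $W$ lies in a lap of
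$f^n$ and $f^n(W)$ contains a branch with time $R$, then the preimage of that
branch in $W$ is a branch with time $n+R$.

For a probability vector $p$, write $\Ent(p)=-\sum_ip_i\log p_i$. The next lemma is
the standard passage from an induced map to $f$.

\begin{Lemma}\label{Bernoulli}
Let $\cp$ be a countable family of disjoint branches $P\subset J$, with times $R_P$.
Let $p=(p_P)$ be a probability vector with $\bar R=\sum_Pp_PR_P<\infty$. Then there
is an ergodic $\mu\in\cm^1(f)$ with $\mu(U)=1$ and $h_\mu(f)=\Ent(p)/\bar R$, such
that for every Borel function $\varphi\ge0$
\begin{equation}\label{lower}
\int\varphi\,d\mu\ \ge\ \frac1{\bar R}\sum_{P\in\cp}p_P\,
\inf_{x\in P}\sum_{j=0}^{R_P-1}\varphi(f^j(x)).
\end{equation}
\end{Lemma}

\begin{proof}
Define $F=f^{R_P}$ on each $P\in\cp$. The inverses of the maps $F:P\to J$ are
uniform contractions of $J$ with disjoint images. So every sequence in
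$\cp^{\mathbb N}$ is the $F$-itinerary of exactly one point. Transporting the
Bernoulli measure $p^{\mathbb N}$ by this coding, we get an ergodic $F$-invariant
probability $\nu$ with $\nu(P)=p_P$ and $h_\nu(F)=\Ent(p)$. Set
\begin{equation}\label{spread}
\mu=\frac1{\bar R}\sum_{P\in\cp}\sum_{j=0}^{R_P-1}f^j_*(\nu|_P).
\end{equation}
This is a probability on $U$ satisfying \eqref{lower}. It is invariant because
$f_*\mu-\mu=(F_*\nu-\nu)/\bar R=0$. If $f^{-1}(E)=E$, then $E$ is $F$-invariant
modulo $\nu$, so $\nu(E)\in\{0,1\}$. Hence
$\mu(E)=\frac1{\bar R}\sum_PR_P\,\nu(E\cap P)\in\{0,1\}$, and $\mu$ is ergodic.

Abramov's formula states that $h_\nu(F)=\bar R\,h_\mu(f)$ whenever ergodic invariant
probabilities $\nu$ and $\mu$ are related by \eqref{spread} with $\bar R<\infty$. The
times need not be first return times (\cite{Zw}; see also Theorem~2.3 of \cite{PS}).
\end{proof}

\subsection{Proofs of Theorem~\ref{ThmA} and Corollary~\ref{CorB}}

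Claims~\ref{dense} and~\ref{deep} provide the branches near $c$, and
Claim~\ref{many} provides the horseshoe. Claim~\ref{upper} shows that the horseshoe
has enough entropy. It then remains to choose the weights in Lemma~\ref{Bernoulli}.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $L_n$ be the number of laps of $f^n$ that meet $J$, and let
$$H=\limsup_n\tfrac1n\log L_n.$$
Since $r\lambda^n\le L_n\le2^n$, we have $0<H<\infty$.

\begin{Claim}\label{dense}
Every open interval $W\subset[0,1]$ contains a branch.
\end{Claim}

\begin{proof}[Proof of the claim]
Take the largest $n\ge0$ such that $W$ lies in a lap of $f^n$. The open interval
$f^n(W)$ meets both elements of $\cz$, so it contains $c$. Thus it contains the
branch $g^m(J)$ for large $m$, which we pull back to $W$.
\end{proof}

\begin{Claim}\label{deep}
Given an open interval $W\subset J$ and $M>0$, there is a branch $P\subset J$ with
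time $R\ge M$ such that some iterate of $P$ lies in $W$ and
$$0<x-c\le e^{-MR},\qquad(f^R)'(x)\ge e^{MR}\qquad\text{for all }x\in P.$$
\end{Claim}

\begin{proof}[Proof of the claim]
Take a branch $Q\subset W$, with time $n$. Then $P=g^m(Q)$ is a branch with time
$R=mt+n$, and $f^{mt}(P)\subset W$. Let $\varepsilon_m$ be the supremum of $(g^m)'$
on $(c,c+r]$. On $P$ we have $0<x-c\le\varepsilon_m$ and
$(f^R)'\ge(f^{mt})'\ge1/\varepsilon_m$. Since $g^i\to c$ uniformly, \eqref{flat} and
the chain rule give $\frac1m\log\varepsilon_m\to-\infty$. So every large $m$ works.
\end{proof}

\begin{Claim}\label{many}
If $0<h<H$, then for some $\ell\ge1$ there are more than $e^{h\ell}$ disjoint
branches in $(c,c+r]$ with times at most $\ell$.
\end{Claim}

\begin{proof}[Proof of the claim]
Fix $b\in(h,H)$ and $m$ with $e^{bm}>2$. Call a lap $Z$ of $f^n$ \emph{large} if the
interval $f^n(Z\cap J)$ contains a lap of $f^m$, and let $B_n$ be the number of large
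laps. If $Z$ is not large, this interval meets at most two laps of $f^m$. Hence
$$L_{n+m}\le2L_n+2^mB_n.$$
If $B_n=O(e^{bn})$, iterating this inequality gives $L_n=O(e^{bn})$, contrary to
$b<H$. So $B_n>e^{bn}$ for infinitely many $n$.

By Claim~\ref{dense}, we can choose a branch in the interior of each of the finitely
many laps of $f^m$. Let $K$ be the largest of their times. Pulling back, we get for
each large lap $Z$ of $f^n$ a branch in the interior of $Z\cap J$ with time at most
$n+K$. Take $\ell=n+K$, with $n$ so large that $B_n>e^{bn}>e^{h(n+K)}$.
\end{proof}

\begin{Claim}\label{upper}
$U$ is a finite union of intervals, and $h_\Lambda\le H$.
\end{Claim}

\begin{proof}[Proof of the claim]
Let $C$ be the connected component of $U$ containing $J$. If $V\subset U$ is a
nondegenerate interval, then by expansion some first iterate $f^k(V)$ contains $c$.
The sets $V,\dots,f^k(V)$ are intervals, and the last one lies in $C$. Apply this to
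$V=f(C\cap[c,1])$ and, if it is nonempty, to $V=f(C\cap[0,c))$. Together with $C$,
the finitely many intervals obtained form a forward invariant subset of $U$
containing $J$. So their union is $U$. In particular, $\Lambda\setminus U$ is finite.

Let $\mu$ be ergodic, with $\mu(\Lambda)=1$ and $h_\mu(f)>0$. It has no atoms, so
$\mu(U)=1$ and some $E=f^k(J)$ has positive measure. Fix $\varepsilon>0$. By the
Shannon--McMillan--Breiman theorem, for large $n$ at least half of the mass of $E$
lies in laps of $f^n$ of measure at most $e^{-n(h_\mu(f)-\varepsilon)}$. As $E$ meets
at most $L_{n+k}$ laps of $f^n$,
$$\tfrac12\mu(E)\le L_{n+k}\,e^{-n(h_\mu(f)-\varepsilon)}.$$
Thus $h_\mu(f)\le H$. By ergodic decomposition, $h_\Lambda\le H$.
\end{proof}

Fix $h\in(0,H)$. We construct a measure satisfying $(i)$--$(v)$. With
Claim~\ref{upper}, this also shows that $h_\Lambda=H>0$, and proves the theorem.

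\medskip\noindent{\bf The branches.}
Let $Q_1,\dots,Q_N$ be given by Claim~\ref{many}. Their average time $\tau$ satisfies
$\log N>h\tau$. List the open subintervals of $J$ with rational endpoints as
$W_1,W_2,\dots$. For $k=1,2,\dots$, apply Claim~\ref{deep} to $W_k$, with
$M\ge\max\{2^k,k/h\}$ so large that $[c,c+e^{-M}]$ misses all the branches already
chosen. We get branches $P_k$, disjoint from each other and from the $Q_i$, with times
$R_k\ge k/h$. Some iterate of $P_k$ lies in $W_k$, and
\begin{equation}\label{rate}
|\log|x-c||\ge2^kR_k,\qquad\log(f^{R_k})'(x)\ge2^kR_k\qquad\text{for }x\in P_k.
\end{equation}

\medskip\noindent{\bf The weights.}
Let $q_k=\kappa\,2^{-k}/R_k$, with $\kappa>0$ chosen so that $\sum_kq_k=1$. Then
$\sum_kq_kR_k=\kappa$. For $s\in[0,1]$, give weight $(1-s)/N$ to each $Q_i$ and weight
$sq_k$ to $P_k$. The mean time $\bar R=(1-s)\tau+s\kappa$ is finite, so
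Lemma~\ref{Bernoulli} yields an ergodic probability $\mu_s$ with
$$h_{\mu_s}(f)=\frac{(1-s)\log N+s\Ent(q)+\Ent(s,1-s)}{(1-s)\tau+s\kappa}.$$

\medskip\noindent{\bf Items $(i)$ and $(iii)$.}
Comparing $q$ with the probability vector $(2^{-k})_{k\ge1}$ by Jensen's inequality,
$$\Ent(q)\le\sum_kq_k\log2^k\le h\log2\sum_kq_kR_k<h\kappa.$$
So $h_{\mu_s}(f)$ is continuous in $s$, greater than $h$ at $s=0$, and less than $h$ at
$s=1$. Choose $s\in(0,1)$ where it equals $h$, and let $\mu=\mu_s$.

\medskip\noindent{\bf Item $(ii)$.}
By invariance and \eqref{lower}, $\mu(W_k)\ge\mu(P_k)>0$ for all $k$. Hence
$J\subset\supp\mu$. The support is forward invariant, because $f$ is continuous off $c$
and $f(c)$ is a limit of points $f(x)$ with $x\in J\setminus\{c\}$. So it contains $U$.
As $\mu(U)=1$, it equals $\Lambda$.

\medskip\noindent{\bf Items $(iv)$ and $(v)$.}
Let $\varphi$ be either $|\log|x-c||$ or $\log f'$. Both are nonnegative, so
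\eqref{lower} and \eqref{rate} give
$$\int\varphi\,d\mu\ge\frac s{\bar R}\sum_{k\ge1}q_k\,2^kR_k
=\frac s{\bar R}\sum_{k\ge1}\kappa=+\infty.$$
The first choice is $(iv)$. The second gives $(v)$ by Birkhoff's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorB}]
Since $J\subset I$ and $I$ is forward invariant, transitivity gives $\Lambda=I$. Every
invariant probability is carried by $I\cup\{0,1\}$, so $h_\Lambda$ is the supremum of
the entropy over $\cm^1(f)$. Let $\cm_{+\infty}$ consist of one measure from
Theorem~\ref{ThmA} for each $h\in(0,h_\Lambda)$.
\end{proof}

\section{Appendix}

We give the example announced in Remark~\ref{RemTrans}. It is not used in the proofs
above.

\begin{Lemma}
There is a non-flat expanding Lorenz map, smooth off $c$, such that $f^6(c_+)=c$, the
orbit of $c_-$ avoids a right neighborhood of $c$, and the following holds. Every
ergodic probability satisfying $(iv)$ has support different from $I$ and entropy at
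most $\frac13\log2$, while some invariant probability has entropy
$\log\frac{1+\sqrt5}2>\frac13\log2$.
\end{Lemma}

\begin{proof}
Rescale $[0,1]$ to $[-30,30]$, with $c=0$, and prescribe the values
$$
\begin{array}{c|rrrrrrr|rrrrrrr}
x&-30&-24&-16&-15&-6&-4&0_-&0_+&7&9&15&16&21&30\\ \hline
f(x)&-30&-15&-6&-4&7&16&21&-24&-16&0&7&9&15&30
\end{array}
$$
On each side of $0$ all difference quotients exceed $1$. So we can interpolate
smoothly with $\inf f'>1$, taking $f(x)=21-\sqrt{-x}$ just left of $0$ and
$f(x)=-24+\sqrt x$ just right of $0$. This map is non-flat in the sense of \cite{PP}.
The orbit of $0_+$ is $-24,-15,-4,16,9,0$. The orbit of $0_-$ is
$21,15,7,-16,-6,7,\dots$, which avoids $(0,7)$.

The map $f$ sends intervals into intervals as follows:
$$[0,7]\to[-24,-16]\to[-15,-6]\to[-4,7],\qquad
[-4,0)\to[16,21]\to[9,15]\to[0,7].$$
Their union $X$ is a closed, forward invariant, proper subset of $I=[-24,21]$, and it is
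a neighborhood of $0$. An ergodic probability satisfying $(iv)$ gives positive mass to
$X$, and hence full mass. Itineraries in $X$ split at most once every three steps, so
$X$ meets $O(2^{n/3})$ laps of $f^n$. Thus the entropy is at most $\frac13\log2$.

On the other hand, the disjoint intervals $G_1=[-16,-15]$, $G_2=[-6,-4]$, $G_3=[7,9]$
and $G_4=[15,16]$ satisfy
$$f(G_1)=G_2,\quad f(G_2)\supset G_3\cup G_4,\quad
f(G_3)\supset G_1\cup G_2,\quad f(G_4)=G_3.$$
So they contain an embedded subshift of finite type. With $\rho=\frac{1+\sqrt5}2$, its
transition matrix has the positive eigenvector $(1,\rho,\rho,1)$ with eigenvalue $\rho$.
Its measure of maximal entropy therefore has entropy $\log\rho$.
\end{proof}

\end{document}
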